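\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,text={150mm,240mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Nop}{\mathcal{N}}
\newcommand{\Ban}{\mathscr{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vac}{\mathrm{vac}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Multi-time interior-boundary conditions without particle number cutoff: unitarity versus explosion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Lienert and Nickel have introduced a multi-time model of Dirac particles in 1+1 dimensions which split and merge by means of an interior-boundary condition. Their existence and uniqueness theorem assumes a fixed upper bound on the particle number. Here we remove this bound and determine when existence and uniqueness hold. Square integrable solutions exist for all parameters. For massless particles, they are unique if and only if the contact phase $\theta$ is nonzero or one of the two coupling constants vanishes. In that case the evolution between Cauchy surfaces is unitary. Our main result is that the model explodes, for every mass, if $\theta=0$ and both couplings are present: smooth data with finitely many particles can lose almost all of their probability in an arbitrarily short time, and there are nonzero solutions with zero initial data. The proof finds a stable blow-up of the classical field equation and follows the quantum state along it through all scales.
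\end{abstract}

\section{Introduction}

Hamiltonians which create particles at a point are singular. Interior-boundary conditions (IBCs) give them a meaning by tying the $(n+1)$-particle wave function at a collision to the $n$-particle wave function \cite{LSTT,STT}. Lienert and Nickel \cite{LN} combined this idea with multi-time wave functions, which have one space-time argument per particle. Their model describes Dirac particles in 1+1 dimensions. Its IBC contains a contact phase $\theta$ and two coupling constants $B^-,B^+$, the amplitudes for a right-moving and a left-moving particle to split. Their main theorem \cite[Thm.~4.1]{LN} asserts existence and uniqueness for at most $N$ massless particles, and \cite[Thm.~4.3]{LN} adds a mass.

A bound on the total particle number is not a local condition \cite{STT}, and we shall see that it overdetermines the multi-time equations for $N\ge3$. It is therefore necessary to work with all sectors at once. Lill, Nickel and Tumulka \cite{LNT} did so for a different model, with an ultraviolet cutoff and a conserved number of sources. In the present model every new particle is itself a source. The interaction is cubic, so criteria for interactions that are at most quadratic \cite{Falconi} do not apply. For a single bosonic mode, cubic terms can destroy essential self-adjointness and quartic terms can restore it \cite{FBL}. In a local field theory, however, the particles fly apart and there is no single mode to which the problem reduces. This leaves two questions:
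\begin{enumerate}
\item For which parameters does the model without cutoff have unique solutions?
\item Can probability escape to infinite particle number in finite time?
\end{enumerate}
We answer both completely in the massless case, which is the setting of \cite[Thm.~4.1]{LN}. The model has a unique, unitary dynamics unless $\theta=0$ and $B^-B^+\neq0$. For these parameters probability does escape, and uniqueness fails for every initial datum. We prove the same for $m\ne0$, except when $\theta=0$ and exactly one coupling vanishes. That case remains open. Our solutions are square integrable on Cauchy surfaces; we make no claim about their differentiability.

Several tools come from elsewhere. The algebraic form of our equations is modelled on quantum stochastic calculus \cite{HP}, whose relation to boundary conditions is known from \cite{Gregoratti}; see \cite{HudsonPei} for two-parameter evolutions with quadratic generators. Boundary values are estimated with a version of Glimm's interaction potential \cite{Glimm}. The expansion around a coherent state is due to Hepp and to Ginibre and Velo \cite{Hepp,GV}. The classical blow-up resembles that of the Constantin--Lax--Majda equation \cite{CLM}, and we control it by modulation of neutral and unstable modes as in \cite{BK,MZ}. The main new step is to pass from this blow-up to a loss of quantum probability at fixed coupling.

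\paragraph{Structure of the paper.} Sec.~\ref{sec:model} introduces the model and the notion of solution. The results are stated in Sec.~\ref{sec:results}; the main one is Thm.~\ref{thm:expl}. In Sec.~\ref{sec:symbols} we rewrite the equations with creation and annihilation operators and explain why $\theta=0$ is special. The proofs are collected in Sec.~\ref{sec:proofs}, and Sec.~\ref{sec:disc} lists what remains open.

\section{Multi-time wave functions}\label{sec:model}

\subsection{The model}

We write $p=(t,z)$ for space-time points. The wave function is a sequence of functions $\psi^{(n)}_{s_1\dots s_n}(p_1,\dots,p_n)$, $s_k=\pm$, of pairwise spacelike points with $z_1<\dots<z_n$. The amplitude $\psi^{(0)}$ is a constant. For \emph{all} $n\geq1$ and $k\le n$ we require
\begin{align}
i(\partial_{t_k}-s_k\partial_{z_k})\psi^{(n)}&=m\gamma^0_k\psi^{(n)}-A\psi^{(n+1)}(\dots,p_k,p_k,\dots),\label{eq:dirac}\\
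\big(\psi^{(n+1)}_{\dots-+\dots}-e^{i\theta}\psi^{(n+1)}_{\dots+-\dots}\big)(\dots,p_k,p_k,\dots)&=\sum_sB^s\psi^{(n)}_{\dots s\dots}(\dots,p_k,\dots).\label{eq:ibc}
\end{align}
Here $\gamma^0$ is the first Pauli matrix, and $A$ acts on the spin indices of the colliding pair. As in \cite[Thm.~3.2]{LN}, there are $\theta,\phi\in[0,2\pi)$ and a row vector $w\in\C^2$ such that
\[
A\psi=w^\dagger(\psi_{-+}+e^{-i\phi}\psi_{+-}),\qquad B=(B^-,B^+)=\tfrac1{2i}(1+e^{i(\theta+\phi)})\,w .
\]
Put $q=e^{-i\theta}$ and $M=m\gamma^0-\frac12\sin(\theta+\phi)\,w^\dagger w$. Solving \eqref{eq:ibc} for the outgoing component gives the equivalent system
\be\label{eq:system}
(\partial_{t_k}-s_k\partial_{z_k})\psi^{(n)}=2B^\dagger\psi^{(n+1)}_{-+}-(B^\dagger B+iM)\psi^{(n)},\qquad
\psi^{(n+1)}_{+-}=q\big(\psi^{(n+1)}_{-+}-B\psi^{(n)}\big),
\ee
where all matrices act at the $k$-th place. In the proofs, $M$ may be any Hermitian matrix.

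\paragraph{Remarks.} The model differs from that of \cite{LN} in two respects.
\begin{enumerate}
\item \emph{Sign.} In \cite{LN} the last term of \eqref{eq:dirac} has the sign $(-1)^k$. We use the sign of $k=1$ for all $k$, which changes nothing for $N=2$. The flux through $p_k=p_{k+1}$ has the same form for every $k$, so with \eqref{eq:ibc} the alternating sign would violate the probability balance for even $k$. It would also be inconsistent. Doubling $p_1$ raises the index of $p_2$ by one, so the two mixed derivatives of $\psi^{(2)}$ would contain $(A\otimes A)\psi^{(4)}(p_1,p_1,p_2,p_2)$ with opposite signs.
\item \emph{Cutoff.} Suppose that $\psi^{(N)}$ evolves freely, as in \cite{LN}, and take $N=3$. Applying the Dirac operator in $p_2$ to \eqref{eq:ibc} at $(p_1,p_1,p_2)$ gives $(B\otimes A)\psi^{(3)}(p_1,p_2,p_2)=0$. This constraint is not among the compatibility conditions of \cite{LN}, and the same happens for every $N\ge3$. Thus the truncated multi-time theorem needs further restrictions on the data. We do not use it.
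\end{enumerate}

\subsection{Solutions on Cauchy surfaces}

Put $x=t-z$, $y=t+z$ and $dp=dx\,dy=2\,dt\,dz$. Particles with $s=-$ move on light rays $x=\mathrm{const}$, those with $s=+$ on rays $y=\mathrm{const}$. We label the rays by these constants, so the set of rays is $\mathcal R=\R\sqcup\R$, and $p=(x,y)$ is the point where $x$ and $y$ cross.

Let $\F$ be the $L^2$-space over the finite subsets $\sigma\subset\mathcal R$, where the $n$-element subsets carry Lebesgue measure divided by $n!$. This is the symmetric Fock space over $L^2(\mathcal R)$ \cite{Guichardet}. (Since $\psi$ lives on ordered configurations, no choice of statistics is involved.) We shall often use
\be\label{eq:sumint}
\int d\sigma\sum_{x\in\sigma}g(x,\sigma\setminus x)=\int d\sigma\int dx\;g(x,\sigma)
\ee
and the same formula for $y$. Let $\Nop$ be the number operator and $\vac$ the vacuum. For $k\in\R$, let $\F_k$ be the space with norm $\|\chi\|_k=\|(\Nop+1)^{k/2}\chi\|$. For $I\subset\mathcal R$ we have $\F=\F(I)\otimes\F(I^c)$, where $\F(I)$ is the Fock space over $L^2(I)$.

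Fix $T>0$. A \emph{Cauchy surface} is a graph $t=\Sigma(z)\in[0,T]$ whose points are pairwise spacelike; $\Sigma_0$ and $\Sigma_T$ are the lines $t=0$ and $t=T$. Every ray meets $\Sigma$ once. Let $\chi_\Sigma(\sigma)$ be the value of $\psi$ at the points where the rays in $\sigma$ meet $\Sigma$, with the spin indices given by their directions. Since $|dx|=(1-\Sigma')dz$ and $dy=(1+\Sigma')dz$ along $\Sigma$, the number $\|\chi_\Sigma\|^2$ is the total probability on $\Sigma$ in the sense of \cite{LT,LN}.

We now integrate \eqref{eq:system} along the rays. Let $D\subset\{t>0\}$ be bounded and open, let $D_t=\{p\in D:t(p)\le t\}$, and let $\Ban_k=L^2(D,\F_k)^4$, again with norm $\|\cdot\|_k$. Given $\chi_0\in\F_k$ and $Y=(Y_0,\dots,Y_3)\in\Ban_{k+2}$ for some $k\in\R$, put $Y^t=1_{D_t}Y$ and
\be\label{eq:process}
\begin{split}
\chi_t(\sigma)=\chi_0(\sigma)&+\int Y^t_0(p,\sigma)\,dp+\sum_{x\in\sigma}\int Y^t_1(p,\sigma\setminus x)\,dy\\
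&+\sum_{y\in\sigma}\int Y^t_2(p,\sigma\setminus y)\,dx+\sum_{x,y\in\sigma}Y^t_3(p,\sigma\setminus\{x,y\}).
\end{split}
\ee
We call $(\chi_t)$ a \emph{process} over $D$, and \emph{rapidly decreasing} if every $k$ is allowed. For almost every $\sigma$, the function $t\mapsto\chi_t(\sigma)$ is absolutely continuous except for jumps at the times when two rays of $\sigma$ cross, and these times are distinct. The \emph{local values} of the process are
\[
X(p,\sigma)=(X_0,\dots,X_3)=\big(\chi(\sigma),\,\chi(\sigma\cup x),\,\chi(\sigma\cup y),\,\chi(\sigma\cup\{x,y\})\big),\qquad\chi=\lim_{t\uparrow t(p)}\chi_t .
\]
By \eqref{eq:sumint} and the Cauchy--Schwarz inequality,
\be\label{eq:max}
\|X\|_{k-2}\le C\big\|\sup_t|\chi_t|\big\|_k\le C'\big(\|\chi_0\|_k+\|Y\|_{k+2}\big).
\ee
In particular $t\mapsto\chi_t$ is continuous in $\F_k$. Just before a crossing the right-moving particle is on the left. So $X_3$ is the boundary value $\psi_{-+}$ and $X_3+Y_3$ is the boundary value $\psi_{+-}$. The system \eqref{eq:system} therefore reads
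\be\label{eq:Y}
Y_0=0,\quad\binom{Y_1}{Y_2}=B^\dagger X_3-\tfrac12(B^\dagger B+iM)\binom{X_1}{X_2},\quad X_3+Y_3=q(X_3-B^-X_1-B^+X_2).
\ee
For $\Sigma\le\tilde\Sigma$, let $\Omega(\Sigma,\tilde\Sigma)$ be the open region between the two surfaces.

\paragraph{Definition:} A \emph{solution} is a bounded family $(\chi_\Sigma)$ in $\F$ with two properties.
\begin{enumerate}
\item[(i)] $\chi_\Sigma(\sigma)=\chi_{\tilde\Sigma}(\sigma)$ for almost every $\sigma$ all of whose rays meet $\Sigma\cap\tilde\Sigma$.
\item[(ii)] If $\Sigma\le\tilde\Sigma$ and $\Omega(\Sigma,\tilde\Sigma)$ is bounded, then $t\mapsto\chi_{\max(\Sigma,\min(t,\tilde\Sigma))}$ is a process over $\Omega(\Sigma,\tilde\Sigma)$ which satisfies \eqref{eq:Y}.
\end{enumerate}
Property (i) says that the amplitude of a configuration does not depend on the surface through it. For a $C^1$ wave function, the equations in (ii) follow from \eqref{eq:system} by the chain rule. Conversely, moving the surface near a single particle or a single collision recovers each equation in \eqref{eq:system}. The only growth condition on the boundary values is that their local $L^2$-norms are polynomially bounded in $n$.

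\section{The case of infinitely many sectors}\label{sec:results}

In all statements $T>0$ is arbitrary.

\begin{theorem}[Existence]\label{thm:ex}
For all parameters and every $\chi_0\in\F$ there is a solution with $\chi_{\Sigma_0}=\chi_0$ and $\|\chi_\Sigma\|\le\|\chi_0\|$ for all $\Sigma$.
\end{theorem}

\begin{theorem}[Uniqueness and unitarity]\label{thm:un}
Assume that
\[
\text{\rm(a) }\ \theta\neq0,\qquad\text{or \ \rm(b) }\ B=0,\qquad\text{or \ \rm(c) }\ m=0\text{ and }B^-B^+=0 .
\]
Then the solution is unique, and $\chi_0\mapsto\chi_\Sigma$ is unitary for every Cauchy surface $\Sigma$.
\end{theorem}

The proofs are given in Secs.~\ref{sec:pex} and \ref{sec:pun}. In these cases, data can be posed on any Cauchy surface and evolved in both time directions. Our main result shows that some restriction on the parameters is unavoidable.

\begin{theorem}[Explosion]\label{thm:expl}
Let $\theta=0$, $B^-B^+\neq0$ and $m\in\R$.
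\begin{enumerate}
\item[(i)] For every $\delta>0$ there is a solution with $\|\chi_{\Sigma_0}\|=1$ and $\|\chi_{\Sigma_T}\|<\delta$. Its initial data can be chosen to have finitely many nonzero sectors, each smooth with compact support in $\{z_1<\dots<z_n\}$.
\item[(ii)] There is a nonzero solution with $\chi_{\Sigma_0}=0$. Hence no initial datum has a unique solution.
\end{enumerate}
\end{theorem}

The proof is given in Sec.~\ref{sec:pexpl}. Together, the three theorems settle the massless case.

\begin{corollary}
For $m=0$ the following are equivalent: every initial datum has exactly one solution; some initial datum has exactly one solution; all solutions conserve probability; $\theta\ne0$ or $B^-B^+=0$.
\end{corollary}

\section{Relation to creation/annihilation operators}\label{sec:symbols}

Let $(a(x)\chi)(\sigma)=\chi(\sigma\cup x)$ and $(b(y)\chi)(\sigma)=\chi(\sigma\cup y)$. Write $e(a,b)=(1,a,b,ab)^{\mathsf T}$ and $e(p)=e(a(x),b(y))$. Then \eqref{eq:process} and the definition of $X$ become
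\be\label{eq:ito}
\chi_t=\chi_0+\sum_i\int_{D_t}e_i(p)^*\,Y_i(p)\,dp,\qquad X(p)=\lim e(p)\chi_{[t(p)]}.
\ee
Here $[t]$ is the last point before $t$ of a grid whose mesh tends to zero. The limit exists in $\Ban_{k-2}$ by \eqref{eq:max} and dominated convergence.

We consider equations $Y=\K X+Z$, with a source $Z$ and a bounded measurable $4\times4$ matrix $\K(p)$. We identify $\K$ with its \emph{symbol} $\K(a,b)=e(a,b)^\dagger\K e(a,b)$, a function of two complex variables. It is the normal ordered symbol of $-i$ times the interaction density. Adding a scalar $\kappa(p)$ to the symbol multiplies solutions by $\exp\int_{D_t}\kappa\,dp$. We call $\K$ \emph{admissible} if
\be\label{eq:symbol}
\K=\bar a\bar b\,\big(q(ab-L)-ab\big)+\bar L\,ab-\tfrac12|L|^2-ih,
\ee
where $|q|\le1$, $L=L_0+L_1a+L_2b$, and $h$ is a Hermitian form in $(1,a,b)$. All coefficients may be bounded functions of $p$. With $LX=\sum_{i\le2}L_iX_i$, the equation $Y=\K X$ implies
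\be\label{eq:balance}
2\Re\sum_{i\le2}\bar X_iY_i+|X_3+Y_3|^2-|X_3|^2=-(1-|q|^2)\,|X_3-LX|^2 .
\ee
The model \eqref{eq:Y} has the admissible symbol $\K_q$ with $L=B^-a+B^+b$ and $h=\frac12(\bar a,\bar b)M(a,b)^{\mathsf T}$. We shall also use $\K_q$ with $|q|<1$, which absorbs some probability in every collision. The zero symbol is admissible, with $q=1$ and $L=0$.

An admissible symbol is called \emph{tame} if $|L_1|^2+|L_2|^2\le C(1-|q|^2)$. That is, cubic terms occur only together with absorption. For $|q|=1$ and $q\neq1$ one can complete the square. With $\gamma=q/(q-1)$,
\be\label{eq:square}
\K_q=(q-1)\,\big|(a-\gamma B^+)(b-\gamma B^-)-\gamma^2B^-B^+\big|^2-ih'
\ee
for another Hermitian form $h'$, because $(q-1)\bar\gamma=-1$ and $\Re(q-1)|\gamma|^2=-\frac12$. So a constant shift of the fields removes the cubic terms. For $q=1$ this is impossible, and they can drive the fields to infinity.

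\section{Proofs}\label{sec:proofs}

\subsection{Two basic lemmas}

\begin{lemma}\label{lem:basic}
Let $\K$ be admissible and tame, $\chi_0\in\F_k$ and $Z\in\Ban_{k+2}$. There is exactly one process with initial value $\chi_0$ and $Y=\K X+Z$. It satisfies
\begin{align}
\sup_t\|\chi_t\|_k+\|X\|_{k-2}&\le C_k\big(\|\chi_0\|_k+\|Z\|_{k+2}\big),\label{eq:tame}\\
\sup_t\|\chi_t\|+\|X\|_{-3}&\le C\big(\|\chi_0\|+\|Z\|_3\big).\label{eq:uniform}
\end{align}
Here $C$ depends only on bounds for $D$ and for the coefficients, while $C_k$ also depends on $k$ and on the tameness constant. If $Z=0$, then $\|\chi_t\|\le\|\chi_0\|$, with equality if $|q|=1$.
\end{lemma}

\begin{proof}
\emph{Estimates.} Let $\nu=|\sigma|+1$, let $G_t(\sigma)$ be the number of pairs of rays in $\sigma$ which cross in $D\setminus D_t$, and let $\rho_t(\sigma)=\nu^k(1+G_t(\sigma)/\nu^2)$. Differentiate $\rho_t|\chi_t|^2$ for fixed $\sigma$, add the jumps, and use \eqref{eq:sumint}. Whenever the sums over the sectors converge absolutely, this gives
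\be\label{eq:energy}
\begin{gathered}
\int\rho_t|\chi_t|^2d\sigma-\int\rho_0|\chi_0|^2d\sigma=\int_{D_t}dp\int d\sigma\;\mathcal I,\\
\mathcal I=2\Re\sum_{i\le2}\rho^{(i)}\bar X_iY_i+\rho^+|X_3+Y_3|^2-\rho^-|X_3|^2 .
\end{gathered}
\ee
Here $\rho^{(0)},\rho^{(1)},\rho^{(2)}$ are the weights of $\sigma$, $\sigma\cup x$, $\sigma\cup y$ at time $t(p)$, and $\rho^-,\rho^+$ are the weights of $\sigma\cup\{x,y\}$ just before and after that time. Adding a ray changes $G_t$ by at most $\nu$. Hence $|\rho^{(i)}-\rho^+|\le C\nu^{k-1}$, while $\rho^--\rho^+=(\nu+2)^{k-2}$. Put $\hat X=(X_0,X_1,X_2)$. We compare $\mathcal I$ with $\rho^+$ times \eqref{eq:balance} and use $(\K X)_i=\bar L_iX_3+O(|\hat X|)$ for $i\le2$:
\[
\begin{split}
\mathcal I\le{}&-c\nu^k(1-|q|^2)|X_3-LX|^2-c\nu^{k-2}|X_3|^2\\
&+C\nu^{k-1}\Big(|\hat X|^2+|X_3|\sum_{i\le2}|L_iX_i|\Big)+C\nu^k\big(|X||Z|+|Z|^2\big).
\end{split}
\]
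By Young's inequality,
\be\label{eq:young}
\mathcal I\le-c\nu^{k-2}|X_3|^2+C\big(\nu^k|X_0|^2+\nu^{k-1}|\hat X|^2+\nu^{k+2}|Z|^2\big)+C\nu^k\big(|L_1X_1|^2+|L_2X_2|^2\big).
\ee
If $C$ may depend on the tameness constant, the last term can be omitted. Indeed,
\[
|X_3|\big(|L_1X_1|+|L_2X_2|\big)\le C(1-|q|^2)^{1/2}|X_3-LX||\hat X|+C|\hat X|^2,
\]
and the first summand is controlled by the absorption term. Moreover, by \eqref{eq:sumint},
\be\label{eq:low}
\int_{D_t}dp\int d\sigma\,\big(\nu^k|X_0|^2+\nu^{k-1}|\hat X|^2\big)\le C\int_0^t\|\chi_s\|_k^2\,ds .
\ee
Gr\"onwall's lemma now gives \eqref{eq:tame}. For any process, \eqref{eq:energy} is valid when $k$ is sufficiently negative. This proves uniqueness.

Next, take $k=-1$ in \eqref{eq:young}, keep the last term, and bound it by \eqref{eq:low} with $k=0$. This gives $\|X\|_{-3}\le C(\sup_t\|\chi_t\|+\|Z\|_1)$ without use of tameness. The identity \eqref{eq:energy} also holds with $\rho=1$, and then yields
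\[
\|\chi_t\|^2\le\|\chi_0\|^2+C\|X\|_{-3}\|Z\|_3+\|Z\|_0^2 .
\]
Together these imply \eqref{eq:uniform}.

\emph{Existence.} Let $\Pi$ set to zero those entries of $Y$ which contribute in \eqref{eq:process} to sectors above $N$. We first solve $Y=\Pi(\K X+Z)$ with initial value $1_{\Nop\le N}\chi_0$. Consider a time interval of length $\delta$, and let $(\mathcal T_{ij})$ be the block matrix of the map $Y\mapsto X$ for zero initial value. By Cauchy--Schwarz, every block except $\mathcal T_{33}$ has norm $O(\delta^{1/2})$. The block $\mathcal T_{33}$ sums the jumps of a fixed configuration at strictly earlier crossings. There are at most $N^2$ crossings, so $\mathcal T_{33}\Pi\K$ is nilpotent. Hence $1-\mathcal T\Pi\K$ is invertible for small $\delta$, and the truncated problem is solved in finitely many steps.

For these solutions $X=\Pi X$, so the truncation can only decrease $\mathcal I$. The estimates therefore hold uniformly in $N$. By \eqref{eq:max}, a weak limit point of $X$ in $\Ban_{k-2}$ defines a solution with the same bounds. For $Z=0$ and rapidly decreasing data the solution is rapidly decreasing, so \eqref{eq:energy} with $\rho=1$ and \eqref{eq:balance} give the last assertion. It extends to $\F$ by density.
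\end{proof}

For $f\in L^2(\mathcal R)$, let $a(f),a^*(f)$ be the smeared annihilation and creation operators and $W(f)=\exp(a^*(f)-a(f))$. Consider a path $f_t=(u_t,v_t)$ of the form
\[
u_t(x)=u_0(x)+\int1_{D_t}\dot u\,dy,\qquad v_t(y)=v_0(y)+\int1_{D_t}\dot v\,dx,
\]
with $u_0,v_0\in L^2\cap L^\infty$ and $\dot u,\dot v\in L^\infty(D)$. Put $u(p)=u_{t(p)}(x)$ and $v(p)=v_{t(p)}(y)$, so that $\partial_yu=\dot u$ and $\partial_xv=\dot v$ in $D$. Define the matrix $\Theta(p)$ by $e(a+u,b+v)=\Theta\,e(a,b)$.

\begin{lemma}\label{lem:weyl}
If $Y=\K X+Z$, then $\tilde\chi_t=W(f_t)^*\chi_t$ is a process with $\tilde Y=\tilde\K\tilde X+\Theta^\dagger W(f_{t(p)})^*Z$, where
\be\label{eq:shift}
\tilde\K(a,b)=\K(a+u,b+v)-i\Im\big[(2\bar a+\bar u)\,\partial_yu+(2\bar b+\bar v)\,\partial_xv\big].
\ee
\end{lemma}

\begin{proof}
On each $\F_k$, the operator $W(f)$ has norm at most $C_k(1+\|f\|)^{|k|}$ and is strongly continuous in $f$. Conjugation with $W(f_t)$ shifts $a(x)$ by $u_t(x)$ and $b(y)$ by $v_t(y)$. By \eqref{eq:ito}, $e(p)\tilde\chi_{[t(p)]}$ therefore converges to $\tilde X=\Theta^{-1}W(f_{t(p)})^*X$. Label the grid points by $j$ and sum the identity
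\[
\tilde\chi_{j+1}-\tilde\chi_j=W_j^*(\chi_{j+1}-\chi_j)+(W_{j+1}^*-W_j^*)\chi_{j+1}.
\]
In the first term, insert \eqref{eq:ito} and commute $W_j^*$ through $e_i(p)^*$. The integrands converge in $\Ban_{k+2}$ to $\Theta^\dagger W(f_{t(p)})^*Y$, so the integrals converge by \eqref{eq:max}. This produces the new source and the matrix $\Theta^\dagger\K\Theta$, whose symbol is $\K(a+u,b+v)$. In the second term, use
\[
\tfrac d{dt}W(f_t)^*=\big(a(\dot f_t)-a^*(\dot f_t)-i\Im\langle f_t,\dot f_t\rangle\big)W(f_t)^*,
\]
which holds in integrated form from $\F_k$ to $\F_{k-1}$. In the limit this gives the second term of \eqref{eq:shift}.
\end{proof}

\subsection{Proof of theorem \ref{thm:ex}}\label{sec:pex}

First let $|q|<1$. For bounded open $\Omega$ the symbol $1_\Omega\K_q$ is tame. Let $S(\Omega)=S_q(\Omega)$ be the contraction which maps $\chi_0$ to the final value of the corresponding process with $Z=0$. It is not affected by changing $\Omega$ on a null set.

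\begin{lemma}[Causality]\label{lem:causal}
\begin{enumerate}
\item[(i)] $S(\Omega)$ acts only on the factor $\F(I)$, where $I$ is the set of rays meeting $\Omega$. If no ray meets both $\Omega_1$ and $\Omega_2$, then $S(\Omega_1\cup\Omega_2)=S(\Omega_1)S(\Omega_2)=S(\Omega_2)S(\Omega_1)$.
\item[(ii)] If $\Omega_1$ lies below and $\Omega_2$ above the graph of a function $t=g(z)$ with Lipschitz constant at most $1$, then $S(\Omega_1\cup\Omega_2)=S(\Omega_2)S(\Omega_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $I$ belong to $\Omega_1$. The construction in Lemma~\ref{lem:basic} can be carried out in $\F(I)$ for $\Omega_1$ and in $\F(I^c)$ for $\Omega_2$. For rapidly decreasing solutions $\chi^1,\chi^2$, the product $\chi^1_t(\sigma\cap I)\chi^2_t(\sigma\setminus I)$ solves the equation for $\Omega_1\cup\Omega_2$ by the Leibniz rule. Uniqueness gives both claims, the first one with $\Omega_2=\emptyset$.

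(ii) Suppose first that $\Omega_2$ lies above $g+\delta$. Cut both regions into time slices of thickness $\delta/2$. By uniqueness, $S$ is the time-ordered product over the slices. If $p_i\in\Omega_i$ and $t_2\le t_1+\delta/2$, then
\[
|z_1-z_2|\ge g(z_1)-g(z_2)>t_1-t_2+\delta\ge|t_1-t_2|.
\]
By (i), each slice factorizes, and all factors belonging to $\Omega_1$ can be moved to the right.

In general, let $\Omega^\delta$ be $\Omega=\Omega_1\cup\Omega_2$ without the strip between $g$ and $g+\delta$. A rapidly decreasing solution for $\Omega$ solves the equation for $\Omega^\delta$ with the source $1_{\Omega\setminus\Omega^\delta}\K_qX$, which tends to zero in $\Ban_3$. By \eqref{eq:uniform}, $S(\Omega^\delta)\to S(\Omega)$ strongly.
\end{proof}

Suppose that $\chi_0$ involves only rays through $\{0\}\times[-R,R]$, and let $C_R=\{|z|<R+t\}$. The vacuum is a stationary solution. For $\Omega$ in the slab $\Omega_T=\{0<t<T\}$, Lemma~\ref{lem:causal} therefore gives
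\be\label{eq:speed}
S(\Omega)\chi_0=S(\Omega\cap C_R)\chi_0 .
\ee
Such $\chi_0$ are dense, and $\Omega_T\cap C_R$ is bounded. So \eqref{eq:speed} defines contractions $S(\Omega)$ for all open $\Omega\subset\Omega_T$, and Lemma~\ref{lem:causal}(ii) remains true for them.

Put $\chi_\Sigma=S(\Omega(\Sigma_0,\Sigma))\chi_0$. Property (ii) of a solution follows from Lemma~\ref{lem:causal}(ii). For property (i), compare both surfaces with $\min(\Sigma,\tilde\Sigma)$. Since $Y_0=0$, the operator $S(\Omega)$ does not change the amplitude of a configuration whose rays avoid $\Omega$.

Now let $|q|=1$ and $q_j=(1-1/j)q$. Define $S(\Omega)$ as the weak limit of $S_{q_j}(\Omega)$ along a fixed free ultrafilter, and define $\chi_\Sigma$ as before. Property (i) passes to the limit. By \eqref{eq:uniform}, the local values in each bounded region are bounded in $\Ban_{-3}$ uniformly in $j$, so they converge weakly along the ultrafilter. By \eqref{eq:max}, property (ii) passes to the limit as well. \qed

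\subsection{Proof of theorem \ref{thm:un}}\label{sec:pun}

We first show that over a bounded region, \eqref{eq:Y} has a unique solution and that it conserves the norm. In case (b) the symbol is tame and Lemma~\ref{lem:basic} applies. In case (a), use Lemma~\ref{lem:weyl} with the time-independent function that equals $(\gamma B^+,\gamma B^-)$ on the rays meeting the region and vanishes elsewhere. By \eqref{eq:square}, the new symbol is admissible with $L_0=(1-\bar q)\gamma^2B^-B^+$ and $L_1=L_2=0$. So it is tame.

In case (c) we may assume $B\neq0$. Then $w$ has a zero entry and $M$ is diagonal. Say $B^+=0$; the other case is symmetric. The equation and its truncations decouple according to the number $n_-$ of right-moving particles. For fixed $n_-$, the integral of the last term in \eqref{eq:young} is at most $Cn_-\int_0^t\|\chi_s\|_k^2ds$ by \eqref{eq:sumint}. Hence the proof of Lemma~\ref{lem:basic} applies for each $n_-$.

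It follows that $\chi_0$ determines a solution on the surfaces $\min(\Sigma,(R-|z|/2)_+)$. By property (i) it then determines $\chi_\Sigma$. By \eqref{eq:speed} and density, all $S(\Omega)$ are isometries. Contractions which converge weakly to an isometry converge strongly, so
\be\label{eq:fact}
S(\Omega_T)=S(\Omega(\Sigma,\Sigma_T))\,S(\Omega(\Sigma_0,\Sigma)).
\ee

For surjectivity we use the reflection $(t,z)\mapsto(T-t,-z)$. It turns a process into a process, replacing $Y$ by $-Y$ and $X_3$ by $X_3+Y_3$. Inserting this into \eqref{eq:Y}, we see that for $|q|=1$ it maps solutions to solutions, with the change of parameters
\be\label{eq:reflect}
(q,B,M)\longleftrightarrow(\bar q,-qB,-M).
\ee
By Thm.~\ref{thm:ex} for the reflected parameters, there are solutions with arbitrary values on $\Sigma_T$. So $S(\Omega_T)$ is unitary, and hence so are both isometries in \eqref{eq:fact}. \qed

\subsection{Proof of theorem \ref{thm:expl}}\label{sec:pexpl}

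We use the absorbing model with $q=1-\eta$, $0<\eta<1$. Our aim is to find one initial state which is almost completely absorbed, however small $\eta$ is.

\paragraph{Scaling.} For $\alpha,\beta\in\C\setminus\{0\}$, the substitution $a(x)=\alpha\,\hat a(|\alpha|^2x)$, $b(y)=\beta\,\hat b(|\beta|^2y)$ is unitary on $\F$. It replaces the symbol by $|\alpha\beta|^{-2}\K(\alpha a,\beta b)$. Thus $q$ is unchanged, $B$ becomes $(B^-/\beta,B^+/\alpha)$, and $M$ stays Hermitian. Since $B^-B^+\ne0$, we can achieve $L=-\frac12(a+b)$.

From now on $x,y,t,z$ are the new coordinates. The old time, which parametrizes the processes, is an affine function of $x,y$ with positive slopes; we call it $s$. The preceding lemmas carry over by the substitution. A further substitution with $\alpha=\beta=1/\eps$ magnifies lengths by $\eps^{-2}$ and gives the symbol
\be\label{eq:Keps}
\K^\eps=\eps\,\mathcal C-\eps^2\big(\tfrac12|L|^2+ih\big)-\eta\,\bar a\bar b\,(ab-\eps L),\qquad\mathcal C=\bar L\,ab-\bar a\bar b\,L .
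\ee
We write $S^\eps(\Omega)$ for the corresponding contractions. The classical field equations $\partial_yu=\partial_{\bar a}\mathcal C(u,v)$, $\partial_xv=\partial_{\bar b}\mathcal C(u,v)$ are
\be\label{eq:classical}
(\partial_t+\partial_z)u=u(\bar v-v)+|v|^2,\qquad(\partial_t-\partial_z)v=v(\bar u-u)+|u|^2 .
\ee

\paragraph{Heuristics.} The system \eqref{eq:classical} has the solutions $u=\bar v=1/(t_0-t)$. They blow up only for real $t_0$, so their blow-up is unstable. But if $t_0$ varies slowly with $z$ and $\Im t_0$ changes sign, a perturbation merely moves the blow-up point (Lemma~\ref{lem:classical}). A state concentrated near such a field evolves into a sum of boundedly many states of the same kind on a smaller scale, up to an error smaller than any power of the scale (Lemmas~\ref{lem:semi} and \ref{lem:cover}). We repeat this until collisions are so frequent that every term is absorbed. The errors are small enough to be summed with the triangle inequality.

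\paragraph{The classical blow-up.} For $f=(u,v)$ put $F[f]=\big(\frac12(u+\bar v)-1,\frac12(u-\bar v)\big)$. Introduce $\tau=-\log(1-t)$, $\zeta=z/(1-t)$ and $F=F[(1-t)(u,v)]$. With primes for $\zeta$-derivatives, \eqref{eq:classical} becomes
\be\label{eq:sim}
\partial_\tau F=\mathcal LF+\mathcal Q(F),\quad
\mathcal LF=\binom{-\zeta F_1'-F_2'+F_1}{-\zeta F_2'-F_1'-3F_2},\quad
\mathcal Q(F)=\binom{F_1^2-F_2^2+2|F_2|^2}{-2\bar F_1F_2}.
\ee
On affine functions, $\mathcal L$ has the eigenvalues $1,0,-3,-4$. The first two have the eigenvectors $E_1=(1,0)$ and $E_0=(3\zeta,-1)$. For $c\in\C$ put
\be\label{eq:cdot}
\dot c=\tfrac45\,c\,(c-\bar c)^2=-\tfrac{16}5(\Im c)^2\,c
\ee
and
\[
\Phi(c)=\big(k_1+3c\zeta+9c^2\zeta^2+27c^3\zeta^3,\;-c+k_2\zeta+k_3\zeta^2+k_4\big),
\]
where
\[
k_1=-\tfrac12(7c^2+|c|^2),\quad k_2=\tfrac32(|c|^2-3c^2),\quad k_3=\tfrac95c(\bar c^2+3|c|^2-9c^2),\quad k_4=\tfrac13(2c\bar k_1+\dot c).
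\]
If $c(\tau)$ evolves by \eqref{eq:cdot}, then $\Phi(c(\tau))$ solves \eqref{eq:sim} up to a polynomial in $\zeta$ with coefficients $O(|c|^4)$. Indeed, the linear term of $\Phi$ is $cE_0$. At second and third order, the highest powers of $\zeta$ in the first component cancel, and the remaining conditions are
\begin{gather*}
k_1-k_2=c^2-2|c|^2,\qquad4k_2+18c^2=6|c|^2,\qquad5k_3=-81c^3+18c\bar c^2-6\bar ck_2,\\
3\dot c=-2k_3+6ck_1+2ck_2-2c\bar k_2-2\bar ck_2,\qquad3k_4=2c\bar k_1+\dot c .
\end{gather*}
The stated values satisfy them.

We say that $f\in C^2([-2,2],\C^2)$ is \emph{of type $c$} if $\|F[f]-\Phi(c)\|_{C^2}\le|c|^{7/2}$. For small constants $c_0$ and $\mu$, let
\begin{gather*}
\mathcal Z=\big\{c:\ 0<|c|\le c_0,\ |\arg c-\tfrac\pi2|+|c|^{1/4}\le\tfrac\pi4\big\},\\
\Delta=\{0<t<2-|z|\},\qquad\Omega_*=\Delta\cap\{t<1-\mu\}.
\end{gather*}

\begin{lemma}[Stable blow-up]\label{lem:classical}
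There is $0<\mu\le\frac12\,200^{-16}$ such that the following holds for all sufficiently small $c_0$. Let $f$ be of type $c\in\mathcal Z$. Then the solution of \eqref{eq:classical} with data $f$ exists on $\overline{\Omega_*}$. Let $f^+$ be its value at $t=1-\mu$. For every $g$ with $\|g\|_{C^2[-1,1]}\le|c|^4$ there are real $\delta,\lambda$ with $|\delta|\le\frac12$, $|\lambda-1|\le\frac14$, such that
\be\label{eq:new}
\tilde f(\zeta)=\mu\lambda\,(f^++g)\big(\mu(\delta+\lambda\zeta)\big)
\ee
is of type $\tilde c$ for some $\tilde c\in\mathcal Z$ with $|\tilde c|\ge|c|/2$.
\end{lemma}

\begin{proof}
\emph{Linear estimate.} The region $\Omega_*$ corresponds to $|\zeta|<1+e^\tau$, $0<\tau<\tau_*=-\log\mu$. Let $\partial_\tau F=\mathcal LF$ and $F_\pm=F_1\pm F_2$. Then
\[
\partial_\tau F_\pm+(\zeta\pm1)F_\pm'=-F_\pm+2F_\mp .
\]
Integration along the characteristics shows that $\max_\pm\sup_\zeta|F_\pm|$ grows at most like $e^\tau$. The function $F''$ solves the same equation with $\mathcal L-2$ in place of $\mathcal L$, so it decays like $e^{-\tau}$. The first order Taylor polynomial of $F$ at $\zeta=0$ evolves by $\mathcal L$, up to a source bounded by $C|F''(\tau,0)|$. Hence its components for the eigenvalues $-3$ and $-4$ also decay like $e^{-\tau}$. Thus
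\be\label{eq:linear}
F(\tau_*)=\alpha_1E_1+\alpha_0E_0+R,\qquad\|R\|_{C^2[-3,3]}\le C\mu\,\|F(0)\|_{C^2[-2,2]},
\ee
with $C$ independent of $\mu$ and $|\alpha_0|+|\alpha_1|\le C_\mu\|F(0)\|_{C^2}$. Fix $\mu$ with $C\mu\le\frac14$. Constants may now depend on $\mu$, and remainders are measured in $C^2$.

\emph{Nonlinear evolution.} For the solution $F$ of \eqref{eq:sim}, the difference $H=F-\Phi(c(\tau))$ satisfies
\[
\partial_\tau H=\mathcal LH+O\big(|c|\|H\|+\|H\|^2+|c|^4\big),\qquad\|H(0)\|\le|c|^{7/2}.
\]
By local existence and Gr\"onwall's lemma, it exists up to $\tau_*$, and $H(\tau_*)=e^{\tau_*\mathcal L}H(0)+O(|c|^4)$. Apply \eqref{eq:linear} to the first term and put $\tilde c=c(\tau_*)+\alpha_0$. On $[-3,3]$ we obtain
\[
F^*:=F\big[\mu(f^++g)(\mu\,\cdot)\big]=\Phi(\tilde c)+\alpha_1E_1+R+O(|c|^4),
\]
where $\alpha_1=O(|c|^{7/2})$, $\|R\|\le\frac14|c|^{7/2}$, and
\[
\tilde c=c\,\big(1-\tfrac{16}5\tau_*(\Im c)^2\big)+O(|c|^{7/2}).
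\]
On $\mathcal Z$ we have $\Im c\ge|c|/\sqrt2$. So $|c|^{1/4}-|\tilde c|^{1/4}$ is at least a positive multiple of $|c|^{9/4}$, whereas $\arg\tilde c-\arg c=O(|c|^{5/2})$. Hence $\tilde c\in\mathcal Z$ for small $c_0$, and $|\tilde c|/|c|\to1$ as $c\to0$.

\emph{Removing the unstable mode.} Choose real $\delta,\lambda$ with $\lambda-1+3\tilde c\,\delta+\alpha_1=0$. The imaginary part gives $\delta=O(|c|^{5/2})$, and then $\lambda-1=O(|c|^{7/2})$. Therefore
\[
F[\tilde f](\zeta)=(\lambda-1)E_1+\lambda F^*(\delta+\lambda\zeta)=\Phi(\tilde c)(\zeta)+\lambda R(\delta+\lambda\zeta)+O(|c|^4).
\]
The last two terms have norm at most $\frac12|c|^{7/2}\le|\tilde c|^{7/2}$.
\end{proof}

\paragraph{Quantum fluctuations.} Let $\Omega$ be bounded, open and convex, and let $I$ be the set of rays meeting it. We work in $\F(I)$ and write
\[
P(f,r)=W(f)\,1_{\Nop\le r}\,W(f)^*
\]
for the projection onto states with at most $r$ excitations relative to $f\in L^2(I)$. Let $(u,v)$ be a continuous solution of \eqref{eq:classical} on $\overline\Omega$. Let $f^-,f^+\in L^2(I)$ be its values where the rays enter and leave $\Omega$; we take $u$ on the rays $x$ and $v$ on the rays $y$.

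Parametrized by $s$, the linearization of \eqref{eq:classical} about $(u,v)$ is a real-linear differential equation in $L^2(I)$. Its generator is real-linear in $(u,v)$ and is bounded by $C\sup(|u|+|v|)$, both on $L^2$ and on $L^\infty$. So its propagator $\mathcal S(s)$ is bounded and invertible, and depends continuously in norm on $(u,v)\in C(\overline\Omega)$. Let $\mathcal S$ be its final value.

\begin{lemma}[Semiclassical evolution]\label{lem:semi}
There is a unitary $U$, bounded on every $\F_k$, such that $UW(g)=W(\mathcal Sg)U$ and the following holds. For every $K\in\mathbb N$ there are $n_K$ and $\eps_K>0$ such that for $\eps\le\eps_K$, $\eta\le\eps^{7/2}$ and $0\le r\le\eps^{-1/8}$,
\[
\big\|S^\eps(\Omega)P(f^-/\eps,r)-W(f^+/\eps)\,U\,1_{\Nop\le r+n_K}\,\Xi\big\|\le\eps^K
\]
with an operator $\Xi$ of norm at most $2\exp(-\eta\eps^{-4}\int_\Omega|uv|^2dp)$. For fixed $\Omega$, all constants are uniform on sets of uniformly bounded solutions.
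\end{lemma}

\begin{proof}
\emph{Expansion of the symbol.} Apply Lemma~\ref{lem:weyl} to \eqref{eq:Keps} with the shift $(u,v)/\eps$. By the field equations, the linear terms coming from $\eps\mathcal C$ cancel those in \eqref{eq:shift}. Since $\eta\eps^{-3}\le\eps^{1/2}$, the new symbol is
\[
\kappa+\K_2+\eps^{1/2}\mathcal V .
\]
Here $\kappa$ is a scalar with $\Re\kappa=-\eta\eps^{-4}|uv|^2$, the matrix $\mathcal V$ is bounded uniformly in $\eps$ and $\eta$, and
\[
\K_2=\mathcal C_2-\tfrac12|L(u,v)|^2,\qquad\mathcal C_2=2i\Im\big[\overline{L(u,v)}\,ab+\overline{L(a,b)}\,(va+ub)\big].
\]

\emph{The quadratic evolution.} The symbol $\K_2$ is admissible with $q=1$, $L_0=L(u,v)$ and $L_1=L_2=0$. By Lemma~\ref{lem:basic} it generates strongly continuous isometries $U(s)$, bounded on every $\F_k$. Shift $\K_2$ by a bounded solution of the linearized equation. In \eqref{eq:shift}, the linear terms cancel by that equation, and the new constants cancel by Euler's identity for the quadratic form $\mathcal C_2$. So the symbol is unchanged, and by uniqueness
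\be\label{eq:bog}
U(s)W(g)=W(\mathcal S(s)g)\,U(s).
\ee
This extends to all $g\in L^2(I)$. The range of $U(s)$ is thus invariant under all Weyl operators, and these act irreducibly. So $U(s)$ is unitary. Let $U$ be its final value.

\emph{Perturbation series.} Let $\xi$ be a unit vector in the range of $1_{\Nop\le r}$. Put $\xi^0_s=U(s)\xi$. Let $\xi^{j+1}$ be the process with symbol $\K_2$, initial value zero and source $\mathcal VX^j$, where $X^j$ denotes the local values of $\xi^j$. By \eqref{eq:tame},
\[
\|\xi^j_s\|\le C_j\|\xi\|_{4j}\le C_j'\,\eps^{-j/4},\qquad\|X^j\|_3\le C_j\|\xi\|_{4j+5}\le C_j'\,\eps^{-j/4-5/16}.
\]
Let $l=4K+24$. The sum $\xi^*=\sum_{j\le l}\eps^{j/2}\xi^j$ has norm at most $2$ for small $\eps$. It solves the equation with symbol $\K_2+\eps^{1/2}\mathcal V$ up to the source $-\eps^{(l+1)/2}\mathcal VX^l$, which is $O(\eps^{l/4})$ in $\Ban_3$.

Multiply $\xi^*$ by $\exp\int_{D_s}\kappa\,dp$, which has modulus at most one, and undo the shift. The matrix $\Theta^{-1}$ is $O(\eps^{-2})$, and the Weyl operators are $O(\eps^{-3})$ on $\F_3$. We obtain a process with symbol $\K^\eps$, initial value $W(f^-/\eps)\xi$, and source $O(\eps^{l/4-5})=O(\eps^{K+1})$. By \eqref{eq:uniform}, whose constant does not depend on $\eta$, its final value differs from $S^\eps(\Omega)W(f^-/\eps)\xi$ by at most $\eps^K$. The construction is linear in $\xi$.

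\emph{Number of excitations.} Let $\mathcal H_n(s)$ be the range of $U(s)1_{\Nop\le n}$. It remains to show that $\xi^j_s\in\mathcal H_{r+4j}(s)$, for then the lemma holds with $n_K=4l$. By \eqref{eq:bog}, $U(s)^*a(g)U(s)$ is the sum of a creation and an annihilation operator, so it changes $\Nop$ by at most one. Combine this with the limit in \eqref{eq:ito} and the continuity of $U(s)$. For a rapidly decreasing process and almost every $p$, we get
\begin{align*}
\chi_s\in\mathcal H_n(s)\text{ for all }s\quad&\Longrightarrow\quad X_i(p)\in\mathcal H_{n+2}(s(p)),\\
\chi_s\perp\mathcal H_{n+4}(s)\text{ for all }s\quad&\Longrightarrow\quad X_i(p)\perp\mathcal H_{n+2}(s(p)).
\end{align*}
Suppose that $\xi^j_s\in\mathcal H_n(s)$ for all $s$. Let $\chi_s=U(s)\chi_0$, where $\chi_0$ lies in a single sector above $n+4$. Polarize \eqref{eq:energy} with $\rho=1$. By \eqref{eq:balance}, only terms containing the source $\mathcal VX^j$ remain. So $\langle\chi_s,\xi_s^{j+1}\rangle$ is an integral of linear combinations of the products $\langle X_i(p),X^j_{i'}(p)\rangle$. These vanish, hence $\xi^{j+1}_s\in\mathcal H_{n+4}(s)$.
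\end{proof}

The operator $U$ for $\Omega_*$ can multiply the number of excitations by a large factor depending on $\mu$. We next show that only finitely many modes are responsible for this. We identify functions on the rays meeting $\Omega_*$ with $\C^2$-valued functions on the base $[-2,2]$.

\begin{lemma}[Finite branching]\label{lem:cover}
There are a neighborhood $\mathcal O$ of $(1,1)$ in $C([-2,2],\C^2)$, a finite-dimensional space $V\subset L^2(I)$ of pairs of polynomials, and $J\in\mathbb N$ with the following property. Let $K\in\mathbb N$, let $\eps$ be small depending on $K$, and let $\eta\le\eps^{7/2}$, $r=\eps^{-1/8}$, $f^-\in\mathcal O$. Then
\[
\Big\|S^\eps(\Omega_*)P(f^-/\eps,r)-\sum_{j=1}^JP(f^+/\eps+g_j,\,200r)\,\Xi_j\Big\|\le2\eps^K
\]
for some $g_j\in V$ with $\|g_j\|\le J\sqrt r$ and operators with $\|\Xi_j\|\le2\exp(-\eta\eps^{-4})$.
\end{lemma}

\begin{proof}
\emph{Choice of $V$.} The linearization about $u=v=1/(1-t)$ is
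\[
\partial_y\,\delta u=\overline{\delta v}/(1-t),\qquad\partial_x\,\delta v=\overline{\delta u}/(1-t).
\]
Its Picard series on $\Omega_*$ converges in norm, and each term after the identity is a real-linear integral operator with bounded kernel. So $\mathcal S-1$ is compact for this solution. Since polynomials are dense, there is a complex subspace $V$ with $\|\Pi_{V^\perp}(\mathcal S-1)\|\le\frac12$, where $\Pi_{V^\perp}$ is the orthogonal projection. By continuity we can choose $\mathcal O$ such that all solutions with data in $\mathcal O$ are uniformly bounded and satisfy
\[
\|\Pi_{V^\perp}\mathcal S\|\le2,\qquad\int_{\Omega_*}|uv|^2dp\ge1 .
\]

\emph{Tail bounds.} Let $E$ be a closed subspace of $L^2(I)$, with orthonormal basis $(\varphi_i)$ and number operator $\Nop_E$. By \eqref{eq:bog}, $U^*a(\varphi_i)U=a(h_i)+a^*(h_i')$, where $\langle\varphi_i,\mathcal Sg\rangle=\langle h_i,g\rangle+\langle g,h_i'\rangle$. The linear and antilinear parts of $\Pi_E\mathcal S$ have norm at most $\|\Pi_E\mathcal S\|$. Also $\sum_i\|h_i'\|^2\le\|U\vac\|_1^2\le C$. Using $\|a^*(h)\xi\|^2=\|a(h)\xi\|^2+\|h\|^2\|\xi\|^2$, we find
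\be\label{eq:number}
0\le U^*\Nop_EU\le4\|\Pi_E\mathcal S\|^2\Nop+C .
\ee
This operator changes $\Nop$ by at most two. With $n=\lfloor r\rfloor$ we thus have $\|(U^*\Nop_{V^\perp}U)^n1_{\Nop\le2r}\|\le(64r+C)^n$, and similarly for $V$. For large $r$ it follows that
\[
\|1_{\Nop_{V^\perp}>130r}\,U1_{\Nop\le2r}\|\le2^{-n},\qquad\|1_{\Nop_V>C_1r}\,U1_{\Nop\le2r}\|\le2^{-n},
\]
with $C_1$ independent of $r$ and $K$. For small $\eps$ we have $n_K\le r$. So in Lemma~\ref{lem:semi} we may insert the projection $\Lambda=1_{\Nop_V\le C_1r}1_{\Nop_{V^\perp}\le130r}$ to the left of $U$, with an error exponentially small in $r$.

\emph{Decomposition.} Let $d=\dim V$. On the Fock space over $V$, the coherent states $|g\rangle=W(g)\vac$ satisfy $\pi^{-d}\int_V|g\rangle\langle g|\,dg=1$. Partition the ball $\|g\|^2\le4C_1r$ into $J$ cells of diameter at most $\sqrt r$, and choose a point $g_j$ in each. By scaling, $J$ can be taken independent of $r$, and $J\ge2\sqrt{C_1}$. Let $O_j$ be the part of the integral over the $j$-th cell, so that $0\le O_j\le1$.

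In the state $|g\rangle$, the number of excitations relative to $g'$ is Poisson distributed with mean $\|g-g'\|^2$. For $g$ outside the ball, the probability of $\Nop_V\le C_1r$ is therefore at most $e^{C_1r-\|g\|^2/2}\le e^{-\|g\|^2/4}$. Hence $(1-\sum_jO_j)\Lambda$ is exponentially small in $r$. For $g$ in the $j$-th cell, the probability of more than $8r$ excitations relative to $g_j$ is at most $e^{-6r}$. The cell has volume $O(r^d)$, and $O_j$ commutes with $\Nop_{V^\perp}$. Hence $(1-P(g_j,200r))O_j\Lambda$ is exponentially small as well. The lemma follows with $\Xi_j=W(f^+/\eps)\,O_j\Lambda U1_{\Nop\le r+n_K}\Xi$.
\end{proof}

\paragraph{Iteration through the scales.} Fix $\mu$ as in Lemma~\ref{lem:classical}, then $\mathcal O,V,J$ as in Lemma~\ref{lem:cover}, then $K$ with $2^{K-1}\ge4J$. Call $(\eps,f)$ \emph{good} if $f$ is of type $c$ for some $c\in\mathcal Z$ with $\eps\le|c|^5$. We take $c_0$ so small that Lemma~\ref{lem:classical} applies, and that for good pairs we have $f\in\mathcal O$ and
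\[
\|\eps g_j\|_{C^2}\le C\eps^{15/16}\le|c|^4 .
\]
Here we use that all norms on $V$ are equivalent. Define the survival amplitude
\[
\omega(\eps,f)=\big\|S^\eps(\Delta)\,P(f/\eps,\eps^{-1/8})\big\|\le1 .
\]

Let $(\eps,f)$ be good, with $\eps$ small and $\eta\le\eps^{7/2}$. Apply Lemma~\ref{lem:cover} with $f^-=f$. For each $j$, apply Lemma~\ref{lem:classical} with $g=\eps g_j$, read as a function on the top of $\Omega_*$. This gives $\delta_j,\lambda_j$ and a profile $f_j$ as in \eqref{eq:new}. Put
\[
\Delta_j=(1-\mu,\mu\delta_j)+\mu\lambda_j\Delta\subset\Delta\setminus\Omega_*,\qquad\eps_j=(\mu\lambda_j)^{1/2}\eps\in[\mu\eps,\,200^{-8}\eps].
\]
The pairs $(\eps_j,f_j)$ are again good. By Lemma~\ref{lem:causal}(ii), $S^\eps(\Delta)=S^\eps(\Delta\setminus\overline{\Omega_*})S^\eps(\Omega_*)$, and the left factor is a contraction times $S^\eps(\Delta_j)$ for each $j$.

Rescaling $\Delta_j$ to $\Delta$ turns $S^\eps(\Delta_j)$ into $S^{\eps_j}(\Delta)$. On the rays meeting $\Delta_j$, it turns the function $f^+/\eps+g_j$ into $f_j/\eps_j$. The number of excitations on these rays commutes with the total number of excitations and does not exceed it. Since $200\eps^{-1/8}\le\eps_j^{-1/8}$, Lemma~\ref{lem:causal}(i) gives
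\[
\big\|S^\eps(\Delta_j)\,P(f^+/\eps+g_j,200\eps^{-1/8})\big\|\le\omega(\eps_j,f_j).
\]
Consequently,
\be\label{eq:rec}
\omega(\eps,f)\le2J\,e^{-\eta\eps^{-4}}\max_j\omega(\eps_j,f_j)+2\eps^K .
\ee
We claim that there is $\eps_0>0$, independent of $\eta$, such that
\be\label{eq:absorbed}
\omega(\eps,f)\le\eps^{K-1}\qquad\text{for all good pairs with }\eta^{2/7}\le\eps\le\eps_0 .
\ee
If $\mu\eps<\eta^{2/7}$, then $\eta\eps^{-4}\ge\mu^{7/2}\eps^{-1/2}$, and \eqref{eq:absorbed} follows from \eqref{eq:rec} and $\omega\le1$. Otherwise all $\eps_j$ lie in $[\eta^{2/7},\eps/2]$. By induction on $\lfloor\log_2(\eps/\eta^{2/7})\rfloor$, the right hand side of \eqref{eq:rec} is then at most $2J(\eps/2)^{K-1}+2\eps^K\le\eps^{K-1}$. This proves \eqref{eq:absorbed}.

\paragraph{Proof of (i).} Magnify by $\eps^{-2}$ and choose the origin so that $\Sigma_0$ becomes a spacelike line below $\overline\Delta$ which does not depend on $\eps$. For small $\eps$, the magnified slab $\Omega_T$ contains $\Delta$. Let $\Omega_0$ be the bounded convex region above $\Sigma_0$ and below the graph $t=\min(0,2-|z|)$.

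Fix a small $c\in\mathcal Z$, and define $f$ on $\R$ by $F[f]=\Phi(c)$. The solution $1/(1-t)$ is regular for $t\le0$. By continuous dependence, the backward solution of \eqref{eq:classical} with data $f$ at $t=0$ exists on $\overline{\Omega_0}$. Let $f^\pm$ be its values where the rays leave and enter $\Omega_0$. Then $f^+=f$ on the rays meeting $\Delta$.

Take $\eps\le\min(\eps_0,|c|^5)$ small and $\chi_0=W(f^-/\eps)\vac$. By Lemma~\ref{lem:semi} with $r=0$ and by \eqref{eq:number},
\[
S^\eps(\Omega_0)\chi_0=W(f^+/\eps)\,\xi+O(\eps),\qquad\|\xi\|_1\le C,
\]
uniformly for $\eta\le\eps^{7/2}$. By Markov's inequality, this vector is within $C\eps^{1/16}$ of the range of $P(f/\eps,\eps^{-1/8})\otimes1$, where the first factor refers to the rays meeting $\Delta$. By Lemma~\ref{lem:causal}(ii), the evolution through the slab is a contraction times $S^\eps(\Delta)S^\eps(\Omega_0)$. Hence \eqref{eq:absorbed} gives, in the original coordinates,
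\[
\|S_{1-\eta}(\Omega_T)\chi_0\|\le C\eps^{1/16}+\eps^{K-1}\qquad\text{for all }0<\eta\le\eps^{7/2}.
\]
The unit vector $\chi_0$ does not depend on $\eta$. So the same bound holds for the weak limit $S(\Omega_T)\chi_0$ of Sec.~\ref{sec:pex}, and it is less than $\delta$ for small $\eps$. Since $S(\Omega_T)$ is a contraction, we can replace $\chi_0$ by a nearby unit vector from the dense class named in the theorem.

\paragraph{Proof of (ii).} The reflection \eqref{eq:reflect} preserves the conditions $q=1$ and $B^-B^+\ne0$. Apply (i) to the reflected parameters and reflect back. This gives a solution of the original model with $\|\chi_{\Sigma_T}\|>\|\chi_{\Sigma_0}\|$. Thm.~\ref{thm:ex} gives a solution with the same initial data whose norm does not increase. Their difference is a nonzero solution which vanishes on $\Sigma_0$. \qed

\section{Discussion}\label{sec:disc}

Every IBC in the class of \cite{LN} balances the probability flux between neighboring sectors. With infinitely many sectors, we have seen that this balance guarantees neither conservation of the total probability nor uniqueness. The outcome depends on the contact phase. Any $\theta\neq0$ supplies a quartic term which allows the cubic terms to be shifted away. At $\theta=0$ with both couplings present, the classical blow-up survives quantization, however weak the couplings are. The sign in \eqref{eq:cdot} is essential here, since it keeps the field close to an explicit solution on all scales.

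One family of parameters is not covered: $\theta=0$, $m\neq0$, and exactly one of $B^\pm$ equal to zero. Solutions exist by Thm.~\ref{thm:ex}, but we do not know whether they are unique. The mass destroys the conservation law used in Thm.~\ref{thm:un}(c), and the scaling that leads to \eqref{eq:classical} is not available.

It also remains open whether, in the explosive case, a further condition at infinite particle number can select a unitary dynamics which is still local. Thm.~\ref{thm:expl} shows that the multi-time equations and the IBC alone do not select one.

\end{document}
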